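# Fully differential heavy quark contributions to the photon structure functions $F_2^\gamma$ and $F_L^\gamma$ beyond next-to-leading order

Claude

*Autonomous unpublished manuscript*

## Abstract

The direct heavy quark component of the photon structure functions is extended beyond next-to-leading order QCD, in fully differential form and with exact mass dependence. At order $\alpha\alpha_s^2$ we derive, for all $x$, the contribution in which the target photon couples to light quarks. At small $x$ we sum the leading logarithms of the whole direct component to all orders in the $\overline{\rm MS}$ scheme. The order $\alpha\alpha_s^2$ term tends to a positive constant as $x\to0$, whereas the two lower orders vanish. The same method resums the photon-parton splitting functions and reproduces their known three-loop limits.

## I. Introduction

Charm production in electron-photon scattering tests perturbative QCD and probes the gluon content of the photon. Its structure functions have a direct component, in which the target photon enters the hard process, and a resolved component, in which one of its partons does. Laenen, Riemersma, Smith and van Neerven computed both at next-to-leading order (NLO) [1]. Harris and Owens made the calculation fully differential [2].

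The resolved coefficient functions are now known at three loops for $Q^2\gg m^2$ and approximately elsewhere [3]. Their leading small-$x$ logarithms are known to all orders [4,5]. For the direct component, next-to-next-to-leading order (NNLO) results exist for massless quarks [6], and for the part of the real-photon total cross section proportional to the fourth power of the heavy quark charge [7]. For massive quarks at $Q^2>0$ we know of no result beyond NLO in collinear factorization.

Two new features appear at NNLO. First, the target photon can split into light quarks, so the direct component starts to depend on the factorization scale. Chýla stressed the need for such terms in real-photon collisions [8]. Second, the two photons can interact by gluon exchange, which gains a full power of $1/x$ over the lower orders. Gluon exchange has been studied with dipole models and unintegrated gluon distributions [9], but these do not give coefficient functions for use with $\overline{\rm MS}$ parton distributions. In the resummation of $F_2^\gamma$ by Blümlein and Vogt [10], the unknown photon-gluon kernel was removed by a choice of scheme, and the higher photonic coefficient functions were beyond the accuracy considered.

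This paper gives three results.

1. The complete NNLO term in which the target photon couples to light quarks, at any $x$: Eqs. (2.12)–(2.14).
2. The highest small-$x$ logarithm of the whole direct component at every order in $\alpha_s$: Eqs. (2.24) and (2.25). This includes the exact $x\to0$ limit at NNLO.
3. The corresponding all-order photon-parton splitting functions: Eq. (3.7).

We do not obtain the full NNLO correction at finite $x$. That also requires the terms in which the target photon couples to the heavy quark, among them massive two-loop amplitudes.

At fixed order we combine the subtraction method with the structure function approach that Manohar, Nason, Salam and Zanderighi used for the photon content of the proton [11]. At small $x$ we use the high-energy factorization of Catani, Ciafaloni and Hautmann [4,5], in the form given by Ciafaloni and Colferai [12]. The new step is an identity, exact in the number of dimensions, between the photon-initiated and gluon-initiated ladders. It allows mass factorization to be solved in closed form.

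Section II contains the derivations, Sec. III explicit results and checks, and Sec. IV the conclusions.

## II. Method

We consider $\gamma^*(q)+\gamma(p)\to Q(p_1)+\bar Q(p_2)+X$ with $p^2=0$, $q^2=-Q^2$ and $x=Q^2/2p\cdot q$. The heavy quark has mass $m$ and charge $e_H$, and there are $n_f$ massless flavors.

A distribution is specified by a weight $O(p_1,p_2)$ in the phase space integral. We take $O$ to be a bounded, Hölder continuous function of $u_i=p\cdot p_i/p\cdot q$ and the transverse momenta $\mathbf p_i$, invariant under rotations about the collision axis. These variables determine $p_1$ and $p_2$ and do not change when $p$ is rescaled. Histogram bins are limits of such weights. Suppressing $O$ and the label $2$ or $L$,

$$F^\gamma(x)=F^{\gamma,D}(x)+\sum_{j=q,\bar q,g}\int d\xi\, f_{j/\gamma}(\xi,\mu^2)\,C_j(x/\xi).\tag{2.1}$$

The renormalization and factorization scales are both $\mu$. We work in $4+2\epsilon$ dimensions and mark quantities before mass factorization with a hat. We write $\bar z=1-z$, and likewise for other fractions, and define

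$$\lambda=\frac{3\alpha}{\pi}\sum_q e_q^2,\qquad a_F=\frac{\alpha_sC_F}{2\pi},\qquad s_\epsilon=\frac{e^{\epsilon\psi(1)}}{\Gamma(1+\epsilon)},\qquad c_\epsilon=\frac{e^{\epsilon\psi(1)}\Gamma(1+\epsilon)}{\Gamma(1+2\epsilon)}.\tag{2.2}$$

Through order $\epsilon^2$, $s_\epsilon=1-\zeta_2\epsilon^2/2$ and $c_\epsilon=1-3\zeta_2\epsilon^2/2$.

### A. Direct component at NNLO

Consider the terms in which the target photon is attached to a light quark line in both the amplitude and its conjugate. They form a gauge invariant set that contains all initial state collinear singularities at this order. A closed light loop attached to the photon needs at least four vertices, by color conservation and Furry's theorem, and enters this set only beyond NNLO. The only subprocess is therefore

$$\gamma^*(q)\,\gamma(p)\to Q(p_1)\,\bar Q(p_2)\,q(l_1)\,\bar q(l_2).\tag{2.3}$$

Its amplitude is $A_H+A_q$, where the label indicates the line that absorbs the virtual photon. We first treat $|A_H|^2$, which has a double pole, and call its contribution $F^{Hq}$.

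Let $k=p_1+p_2-q$ be the momentum of the exchanged gluon. Put $t=-k^2$ and $z=-t/2p\cdot k$, so that $(zp-k)^2=0$. Integrating over the light pair at fixed $k$ gives a conserved symmetric tensor built from $p$ and $k$. Any such tensor is a combination of

$$T_s^{\mu\nu}=(2zp-k)^\mu(2zp-k)^\nu,\qquad T_q^{\mu\nu}=T_s^{\mu\nu}-t\,g^{\mu\nu}-k^\mu k^\nu .\tag{2.4}$$

These are the emission tensors of a scalar and of a quark with momentum $zp$. Hence, without approximation,

$$\hat F^{Hq}=\lambda\sum_{j=q,s}\int dz\,dy\,dt\; f_j(z,t)\,\frac{d\hat F_j(x/z)}{dy\,dt},\qquad y=\frac{(p_1+p_2)^2+Q^2}{2zp\cdot q}.\tag{2.5}$$

Here $\hat F_j$ is the tree-level term for $\gamma^*j\to Q\bar Qj$, with $j$ a color triplet and the photon on the heavy line. The weights $\lambda f_q$ and $\lambda f_s$ are the lowest order massless functions $(F_2^\gamma-F_L^\gamma)/z$ and $F_L^\gamma/z$ at virtuality $t$.

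Contracting the massless box with $g^{\mu\nu}$ and $p^\mu p^\nu$ [13], and averaging over $2+2\epsilon$ photon states, gives

$$(1+\epsilon)f_q-\frac{f_s}{2}=\frac{s_\epsilon\tau^\epsilon}{2}\int_0^1\! dv\,(v\bar v)^\epsilon\left[\frac{1+\epsilon-2z\bar z}{v\bar v}-2\right],\qquad f_s=\frac{4z\bar z\,s_\epsilon\tau^\epsilon}{1+\epsilon}\int_0^1\! dv\,(v\bar v)^\epsilon,$$

where $\tau=t\bar z/z\mu^2$. Therefore

$$f_q=c_\epsilon\tau^\epsilon\left(1-\frac{2z\bar z}{1+\epsilon}\right)\frac{1+2\epsilon+2\epsilon^2}{\epsilon(1+\epsilon)(1+2\epsilon)},\qquad f_s=\frac{4z\bar z\,c_\epsilon\tau^\epsilon}{(1+\epsilon)(1+2\epsilon)}.\tag{2.6}$$

Let $K=1-2z\bar z$, $b=4z\bar z-1$ and $\ell=\ln(\bar z/z)$. At $t=\mu^2$ we expand $f_j=\delta_{jq}K/\epsilon+f_{j0}+\epsilon f_{j1}+\dots$, with

$$\begin{aligned}f_{q0}&=K\ell+b,& f_{q1}&=\tfrac12K(\ell^2-3\zeta_2)+b\ell+3-10z\bar z,\\ f_{s0}&=4z\bar z,& f_{s1}&=4z\bar z(\ell-3).\end{aligned}\tag{2.7}$$

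Next we need the limit $t\to0$. The recoiling parton has squared transverse momentum $\bar yt(1-t/t_{\max})$, where $t_{\max}=\bar ys'^2/(s'-Q^2)$ and $s'=2zp\cdot q$. We therefore write

$$\frac{d\hat F_j}{dy\,dt}=\frac{s_\epsilon}{t}\left(\frac{\bar yt}{\mu^2}\right)^{\epsilon}G_j(z,y,t),$$

with $G_j=0$ for $t>t_{\max}$. At small $t$ one has $k=yzp+k_\perp+O(t)$. Conservation of the heavy quark current then allows $zp\to-k_\perp/y$ in Eq. (2.4). Averaging over the direction of $k_\perp$ gives

$$G_j(z,y,0)=a_F\left[P_j(y)+\epsilon y\,\delta_{jq}\right]C_g^{\rm Born}(x/zy),\qquad P_q=\frac{1+\bar y^2}{y},\quad P_s=\frac{2\bar y}{y}.\tag{2.8}$$

This limit is approached as a positive power of $t/t_{\max}$.

The $\overline{\rm MS}$ transition functions, with $\Sigma$ denoting the sum over quarks and antiquarks, are

$$\Gamma_{\Sigma\gamma}=\frac{\lambda K}{\epsilon},\qquad \Gamma_{gq}=\frac{a_FP_q}{\epsilon},\qquad \Gamma_{g\gamma}=\frac{\lambda a_FK\otimes P_q}{2\epsilon^2}+\frac{P_{g\gamma}}{2\epsilon}.$$

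Using $C_q=\hat F_q-\Gamma_{gq}\otimes C_g^{\rm Born}$, mass factorization reads

$$F^{Hq}=\hat F^{Hq}-\frac{\lambda}{\epsilon}K\otimes\hat F_q+\left[\frac{\lambda a_FK\otimes P_q}{2\epsilon^2}-\frac{P_{g\gamma}}{2\epsilon}\right]\otimes C_g^{\rm Born}.\tag{2.9}$$

The second term replaces $f_q$ in Eq. (2.5) by the finite weight $f_q-K/\epsilon$.

We now subtract $\theta(\mu^2-t)G_j(z,y,0)$ from $G_j$. The subtracted integral is finite at $\epsilon=0$; its $t$ integration leaves only integrable powers of $\ln\bar y$ and $\ln\bar z$. To add the subtraction back, let $\ell'=\ln\bar y$ and expand

$$s_\epsilon\bar y^\epsilon(P_q+\epsilon y)=P_q+\epsilon\pi_1+\epsilon^2\pi_2+\dots,\qquad \pi_1=P_q\ell'+y,\quad \pi_2=\tfrac12P_q(\ell'^2-\zeta_2)+y\ell'.$$

The $t$ integral gives $1/2\epsilon$ for the terms with $f_j$ and $1/\epsilon$ for the term with $K/\epsilon$. The coefficient of $\lambda a_FC_g^{\rm Born}$ is then

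$$-\frac{KP_q}{2\epsilon^2}+\frac{f_{q0}P_q+f_{s0}P_s-K\pi_1}{2\epsilon}+\frac12\left[f_{q1}P_q+f_{q0}\pi_1-K\pi_2+(f_{s1}+f_{s0}\ell')P_s\right].\tag{2.10}$$

The double pole cancels in Eq. (2.9). For the single pole, take moments with the weight $(zy)^{n-1}$. With $K_n=(n^2+n+2)/[n(n+1)(n+2)]$ and $P_n=(n+2)K_n/(n-1)$, its numerator becomes

$$\begin{aligned}&K_nP_n\Big(\frac1n-2\Big)+\frac{2P_n+8/(n-1)}{n(n+1)(n+2)}+\frac{K_n}{(n+1)^2}\\&\quad=\frac{2}{3(n-1)}-\frac8n+\frac{4}{n+1}+\frac{10}{3(n+2)}+\frac3{n^2}+\frac5{(n+1)^2}-\frac2{n^3}-\frac2{(n+1)^3}.\end{aligned}\tag{2.11}$$

This is the known two-loop kernel $P_{g\gamma}/\lambda a_F$ [14], so the single pole cancels as well. The result is

$$\boxed{\begin{aligned}F^{Hq}=\lambda\int dz\,dy\,\Big\{&\sum_{j=q,s}\int_0^\infty\frac{dt}{t}\,w_j(z,t)\big[G_j(z,y,t)-\theta(\mu^2-t)G_j(z,y,0)\big]\\&+a_F\,I(z,y)\,C_g^{\rm Born}(x/zy)\Big\}\end{aligned}}\tag{2.12}$$

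where $w_q=K\ln\tau+b$, $w_s=4z\bar z$, and

$$\begin{aligned}2I={}&P_q\Big[K\big(\tfrac12\ell^2+\ell\ell'-\tfrac12\ell'^2-\zeta_2\big)+b(\ell+\ell')+3-10z\bar z\Big]\\&+y\big[K(\ell-\ell')+b\big]+4z\bar z\,P_s\,(\ell+\ell'-3).\end{aligned}\tag{2.13}$$

All quantities here are four-dimensional. The function $G_q$ already occurs in the resolved NLO calculation, and $G_s$ follows from it by $T_q\to T_s$. The subtraction becomes local if each phase space point is averaged with the one in which $k_\perp$ is rotated by $\pi/2$.

It remains to treat $|A_q|^2+2\,{\rm Re}\,A_HA_q^*$. At fixed $x$, the only denominators in $A_q$ that can vanish are $(p-l_i)^2$. When both light quarks become collinear to $p$, $A_H\sim l_\perp^{-2}$ and $A_q\sim l_\perp^{-1}$. These terms are then integrable against $d^2\mathbf l_1d^2\mathbf l_2$, so only single collinear poles occur.

The region $|\mathbf l_i|<\delta$ contributes the factor $s_\epsilon(\delta^2/\mu^2)^\epsilon[1-2z\bar z/(1+\epsilon)]/\epsilon$, from which the counterterm removes $K/\epsilon$. Thus

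$$F^{\rm rest}=\lim_{\delta\to0}\Big\{\int_{|\mathbf l_1|,|\mathbf l_2|>\delta}\!d\hat F^{\rm rest}+\frac{3\alpha}{2\pi}\sum_{j=q,\bar q}e_j^2\int dz\Big[K\ln\frac{\delta^2}{\mu^2}+2z\bar z\Big]C_j^{\rm rest}(x/z)\Big\}.\tag{2.14}$$

Here $C_j^{\rm rest}$ consists of the finite $e_j^2$ and $e_je_H$ terms of the NLO quark coefficient function, called $d^{(1)}$ and $o^{(1)}$ in Ref. [2]. The sum of Eqs. (2.12) and (2.14) is the complete contribution of this set of terms.

### B. Resolved component at small $x$

We now state the results of Refs. [4,5,12,15] that are needed. Moments are $F(N)=\int_0^1dx\,x^{N-1}F(x)$, while parton distributions and splitting functions are weighted with $x^N$. The leading logarithms are the powers of $a=\bar\alpha_s/N$, where $\bar\alpha_s=C_A\alpha_s/\pi$.

At this accuracy $t=\mathbf k^2$. For a target $j$, and exactly in $\epsilon$,

$$\hat F_j=\delta_{jg}H(0)+s_\epsilon\int_0^\infty\frac{dt}{t}\,H(t)\sum_{n\ge0}(a\mathcal K)^nS_j(t).\tag{2.15}$$

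The target enters only through its lowest order gluon source. For partons, $S_g=a(t/\mu^2)^\epsilon$ and $S_q=(C_F/C_A)S_g$. The BFKL kernel acts as $\mathcal K(t/\mu^2)^\nu=\chi_\epsilon(\nu)(t/\mu^2)^{\nu+\epsilon}$, with

$$\chi_\epsilon(\nu)=\frac{e^{\epsilon\psi(1)}\Gamma(1+\epsilon)}{\epsilon}\left[\frac{\Gamma(\nu)\Gamma(1-\nu)}{\Gamma(\nu+\epsilon)\Gamma(1-\nu+\epsilon)}-\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)}{\Gamma(1+2\epsilon)}\right].\tag{2.16}$$

The weight $O$ enters only the impact factor $H$ for $\gamma^*g^*\to Q\bar Q$. In four dimensions [4,16],

$$H(t)=\frac{e_H^2\alpha_sQ^2}{4\pi^2t}\int_0^1du\int d^2\mathbf p_1\,\Phi\,O,\tag{2.17}$$

$$\Phi_L=4Q^2u^2\bar u^2\Big(\frac1{D_1}-\frac1{D_2}\Big)^2,\qquad \Phi_2=\Phi_L+(u^2+\bar u^2)\Big(\frac{\mathbf p_1}{D_1}+\frac{\mathbf p_2}{D_2}\Big)^2+m^2\Big(\frac1{D_1}-\frac1{D_2}\Big)^2 .$$

Here $u_1=u$, $u_2=\bar u$, $\mathbf p_1+\mathbf p_2=\mathbf k$, $D_i=\mathbf p_i^2+\Delta$ and $\Delta=m^2+u\bar uQ^2$.

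Let $\gamma_s=a+2\zeta_3a^4+\dots$ solve $a\chi(\gamma_s)=1$, where $\chi(\nu)=2\psi(1)-\psi(\nu)-\psi(1-\nu)$. The collinear poles factorize as

$$\hat F_g=C_g\Gamma_{gg},\qquad \Gamma_{gg}=e^{\Lambda/\epsilon},\qquad \Lambda=\int_0^a\frac{da'}{a'}\gamma_s(a'),\qquad C_q=\frac{C_F}{C_A}\big[C_g-H(0)\big].\tag{2.18}$$

The function $C_g$ is regular in $\epsilon$. At $\epsilon=0$ it is

$$C_g=R\,h(\gamma_s),\qquad h(\nu)=\nu\int_0^\infty\frac{dt}{t}\Big(\frac t{\mu^2}\Big)^\nu H(t)=\sum_{n\ge0}h_n\nu^n,\tag{2.19}$$

$$R=\left[\frac{\Gamma(1-\gamma_s)\chi(\gamma_s)}{-\gamma_s\Gamma(1+\gamma_s)\chi'(\gamma_s)}\right]^{1/2}\exp\left[\gamma_s\psi(1)+\int_0^{\gamma_s}\!d\nu\,\frac{\psi'(1)-\psi'(1-\nu)}{\chi(\nu)}\right]=1+\frac83\zeta_3a^3+\dots$$

### C. Direct component at small $x$

At leading power each photon turns into a quark pair, and a gluon ladder joins the two pairs. Terms without gluon exchange, including interferences between different assignments of the pairs to the photons, are power suppressed. A further pair emitted from the ladder costs $\alpha_s^2$ for at most one logarithm and is subleading. Hence

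$$F^{\gamma,D}\simeq F^{Hq}+F^{qH}+F^{HH},$$

where the first label refers to the virtual photon and the second to the target. Only $F^{Hq}$ has collinear poles.

The photon source follows from Eq. (2.5). The pole at $N=0$ comes from $y\to0$, where $T_q$ and $T_s$ give the same eikonal coupling. So $S_\gamma=\lambda S_q\int_0^1dz\,(f_q+f_s)$. We use

$$\int_0^1dz\Big(\frac{\bar z}{z}\Big)^\epsilon\{1,\;z\bar z\}=\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Big\{1,\;\frac{1-\epsilon^2}{6}\Big\},\qquad \chi_\epsilon(\epsilon)=\frac{c_\epsilon\Gamma(1+\epsilon)\Gamma(1-\epsilon)}{\epsilon},$$

together with $(2+\epsilon)(1+2\epsilon+2\epsilon^2)+2\epsilon(1-\epsilon^2)=(2+3\epsilon)(1+2\epsilon)$. Equation (2.6) then gives

$$\int_0^1dz\,(f_q+f_s)=r(\epsilon)\,\chi_\epsilon(\epsilon)\Big(\frac t{\mu^2}\Big)^\epsilon,\qquad r(\epsilon)=1-\frac{1}{3(1+\epsilon)}.\tag{2.20}$$

Equivalently, $S_\gamma=\kappa\,r\,\mathcal KS_g$ with $\kappa=\lambda C_F/C_A$. The photon source is a rational multiple of the first iterate of the gluon source.

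The photon ladder is therefore the gluon ladder with its first two terms removed. Write $C_g=H(0)+aC^{(1)}+\dots$, keeping the full $\epsilon$ dependence. Then

$$\hat F^{Hq}=\frac{\kappa\,r}{a}\left[C_g\Gamma_{gg}-H(0)-a\Big(C^{(1)}+\frac{H(0)}{\epsilon}\Big)\right].\tag{2.21}$$

Mass factorization requires $\hat F^{Hq}=F^{Hq}+C_q\Gamma_{\Sigma\gamma}+C_g\Gamma_{g\gamma}$, where $\Gamma_{g\gamma}$ contains only poles. It suffices to take $\Gamma_{\Sigma\gamma}=2\lambda/3\epsilon$, since its corrections carry a factor $\alpha_s$ without a factor $1/N$. From Eqs. (2.18) and (2.21),

$$F^{Hq}+C_g\Gamma_{g\gamma}=\kappa C_g\Big[\frac{r\,\Gamma_{gg}}{a}-\frac{2}{3\epsilon}\Big]-\kappa\Big[r\Big(\frac{H(0)}a+C^{(1)}\Big)+\frac{H(0)}{3(1+\epsilon)}\Big].\tag{2.22}$$

The last bracket is regular at $\epsilon=0$. The first can be split exactly, because $r$ has just one pole:

$$r\,\Gamma_{gg}=\Pi+1-\frac{e^{-\Lambda}}{3(1+\epsilon)},\qquad \Pi=e^{\Lambda/\epsilon}-1-\frac{e^{\Lambda/\epsilon}-e^{-\Lambda}}{3(1+\epsilon)}.\tag{2.23}$$

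At each order in $a$, $\Pi$ contains only negative powers of $\epsilon$. This follows on expanding in $\Lambda$ and using

$$\frac{\epsilon^{-n}-(-1)^n}{1+\epsilon}=\sum_{i=0}^{n-1}(-1)^i\epsilon^{\,i-n}.$$

Minimal subtraction thus fixes $\Gamma_{g\gamma}=\kappa(\Pi/a-2/3\epsilon)$. Setting $\epsilon=0$ in what remains, we find

$$\boxed{F^{Hq}(N)=\kappa\left[\frac{Z(a)}{a}\,R\,h(\gamma_s)\right]_+,\qquad Z(a)=1-\frac13\exp\Big[-\int_0^a\frac{da'}{a'}\gamma_s(a')\Big]}\tag{2.24}$$

Here $[\ ]_+$ keeps the positive powers of $a$. Since $Z=\frac23+\frac13a-\frac16a^2+\frac1{18}a^3+\dots$, the omitted terms are $\frac23(h_0/a+h_1)+\frac13h_0$, which is exactly the last bracket of Eq. (2.22). The factor $Z$ is the same for every observable.

In $F^{qH}$ and $F^{HH}$ the mass $m$ regulates the target side, so we can set $\epsilon=0$. The source is $n_H(t)S_q$, with

$$n_H(t)=\frac{3\alpha e_H^2}{2\pi^2}\int_0^1du\int d^2\mathbf p_1\,\Phi_2\big|_{Q=0}\,\tilde O .$$

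Now $u$ is a fraction of the target momentum, and $\tilde O$ weights the pair produced by the target. Define $\tilde n(\nu)=\int_0^\infty(dt/t)(t/\mu^2)^{-\nu}n_H(t)$. In $\nu$ space the ladder is a geometric series in $a\chi(\nu)$ [15]. Inverting the $N$ transform gives

$$F^{qH}+F^{HH}=2a_F\int_{1/2-i\infty}^{1/2+i\infty}\frac{d\nu}{2\pi i}\,\frac{h^{\rm light}(\nu)+h(\nu)}{\nu}\,\tilde n(\nu)\,x^{-\bar\alpha_s\chi(\nu)},\tag{2.25}$$

where $h^{\rm light}$ is $h$ with $m=0$, $O=1$ and $e_H^2\to\sum_qe_q^2$. These two finite terms are a standard application of the BFKL formula; their lowest order has the same form as two-pair production in QED [17]. Together with Eq. (2.24) they complete the direct component at leading logarithmic accuracy.

## III. Results

We begin with the differential distributions. Expanding Eq. (2.24) gives, for any weight $O$,

$$F^{Hq}(x)=2a_F\lambda\left\{\frac{4h_2+2h_1-h_0}{6}+\bar\alpha_s\ln\frac1x\left[\frac{4h_3+2h_2-h_1}{6}+\frac{1+32\zeta_3}{18}h_0\right]+\dots\right\}.\tag{3.1}$$

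When the pair has transverse momentum $P_t=|\mathbf p_1+\mathbf p_2|>0$, no integration is left:

$$\frac{dF^{Hq}(N)}{du\,d^2\mathbf p_1\,d^2\mathbf p_2}=\frac{\kappa\,e_H^2\alpha_sQ^2}{4\pi^3P_t^4}\,\Phi\left[\frac{Z\,R\,\gamma_s}{a}\Big(\frac{P_t^2}{\mu^2}\Big)^{\gamma_s}-\frac23\right].\tag{3.2}$$

At NNLO the bracket is $\frac a3[2\ln(P_t^2/\mu^2)+1]$. Bins that contain $P_t=0$ are given by Eq. (2.24) itself.

Next we take $O=\tilde O=1$. Feynman parametrization gives

$$\int d^2\mathbf p_1\left\{\Big(\frac{\mathbf p_1}{D_1}+\frac{\mathbf p_2}{D_2}\Big)^2,\ \Delta\Big(\frac1{D_1}-\frac1{D_2}\Big)^2\right\}=\pi t\int_0^1dv\,\frac{\{1-2v\bar v,\ 2v\bar v\}}{\Delta+v\bar vt}.$$

The $t$ and $v$ integrals are Beta functions. For $i=2,L$ they yield the known inclusive impact factor [4] in the form

$$h_{(i)}(\nu)=\frac{e_H^2\alpha_s}{4\pi}\,g(\nu)\int_0^1du\,\frac{Q^2}{\Delta}\Big(\frac{\Delta}{\mu^2}\Big)^\nu\big[(1-\nu)U_i+(2-\nu)V_i\big],\tag{3.3}$$

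$$g(\nu)=\frac{\Gamma(1+\nu)\Gamma^3(1-\nu)}{(3-2\nu)\Gamma(2-2\nu)}=\frac13\Big(1+\frac83\nu+\frac{52}{9}\nu^2+\dots\Big),$$

with $U_L=4u^2\bar u^2Q^2/\Delta$, $V_L=0$, $U_2=U_L+m^2/\Delta$ and $V_2=1-2u\bar u$. With $\mathcal L=\ln(\Delta/\mu^2)$, the NNLO term of Eq. (3.1) becomes

$$\lim_{x\to0}F_i^{Hq}=\frac{2\alpha\alpha_s^2e_H^2\sum_qe_q^2}{9\pi^3}\int_0^1du\,\frac{Q^2}{\Delta}\left\{U_i\Big[\frac12\Big(\mathcal L+\frac{13}6\Big)^2+\frac{97}{72}\Big]+V_i\Big[\Big(\mathcal L+\frac83\Big)^2+\frac{31}9\Big]\right\}.\tag{3.4}$$

The same integrals, at $Q=0$ and at $m=0$, turn Eq. (2.25) into

$$\begin{aligned}F_i^{qH}+F_i^{HH}={}&\frac{\alpha\alpha_s^2e_H^2}{6\pi^3}\int\frac{d\nu}{2\pi i}\,\frac{(2+5\nu)\,\Gamma^4(\nu)\Gamma^4(1-\nu)\;x^{-\bar\alpha_s\chi(\nu)}}{(3-2\nu)(1+2\nu)\Gamma(2-2\nu)\Gamma(2\nu)}\\&\times\Big\{\sum_qe_q^2\Big(\frac{Q^2}{m^2}\Big)^\nu\frac{\omega_i\,\Gamma^2(\nu)}{(1+2\nu)\Gamma(2\nu)}+e_H^2\int_0^1du\,\frac{Q^2}\Delta\Big(\frac\Delta{m^2}\Big)^\nu\big[(1-\nu)U_i+(2-\nu)V_i\big]\Big\},\end{aligned}\tag{3.5}$$

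where $\omega_L=2\nu(1-\nu)$ and $\omega_2=2+3\nu(1-\nu)$.

The complete NNLO direct term at $x\to0$ is the sum of Eq. (3.4) and Eq. (3.5) with $x^{-\bar\alpha_s\chi}\to1$. The first is positive for every $\mu$. The second is an integral over $t$ of a product of positive impact factors. The LO and NLO direct terms involve only quark exchange and vanish as $x$ times logarithms. At sufficiently small $x$ the NNLO term therefore exceeds both, for any choice of scale. This statement concerns the direct component alone; the resolved one remains enhanced by the gluon distribution.

The splitting functions follow from the same identity. Let $\mathcal D=\epsilon(1+\alpha_s\partial/\partial\alpha_s)$ be the scale derivative of a quantity of order $\alpha$. In minimal subtraction, $P_{j\gamma}$ is the $\epsilon^0$ term of $\mathcal D\Gamma_{j\gamma}$. Terms regular in $\epsilon$ may be added to $\Gamma_{j\gamma}$ without changing that term.

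For the quark kernel, we apply the ladder identity to the massless singlet $F_2$. There $\hat F_g=C_g\Gamma_{gg}+\Gamma_{\Sigma g}$, with $\epsilon\alpha_s\,\partial\Gamma_{\Sigma g}/\partial\alpha_s=P_{\Sigma g}\Gamma_{gg}$ [5]. The terms containing $C_g$ factorize as in Eq. (2.22). What is left is $\kappa r\Gamma_{\Sigma g}/a$ without its two lowest orders, and its pole part is the pure-singlet transition function. Now

$$\mathcal D\,\frac{r\,\Gamma_{gg}}a=\gamma_s\frac{r\,\Gamma_{gg}}a,\qquad \mathcal D\,\frac{r\,\Gamma_{\Sigma g}}a=P_{\Sigma g}\frac{r\,\Gamma_{gg}}a .\tag{3.6}$$

By Eq. (2.23) the $\epsilon^0$ term of $r\Gamma_{gg}$ is $Z$, so

$$P_{g\gamma}(N)=\kappa\Big[\frac Za\,\gamma_s\Big]_+,\qquad P^{\rm ps}_{\Sigma\gamma}(N)=\kappa\Big[\frac Za\,P_{\Sigma g}\Big]_+ .\tag{3.7}$$

Here [5]

$$P_{\Sigma g}=\frac{\alpha_sn_f}{3\pi}\Big[1+\frac53a+\frac{14}9a^2+\Big(\frac{82}{81}+2\zeta_3\Big)a^3+\dots\Big],$$

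and $[\ ]_+$ acts with the prefactor $\alpha_s$ held fixed. An all-order form of this series is given in Ref. [18].

With $a_s=\alpha_s/4\pi$, and in units of $(\alpha/4\pi)\,3\sum_qe_q^2$, the leading terms at each order are

$$\begin{aligned}xP_{g\gamma}&=\frac{64}9a_s+\frac{128}3a_s^2\ln x+\frac{256}3(1+24\zeta_3)\,a_s^3\ln^2x+\dots,\\ xP^{\rm ps}_{\Sigma\gamma}&=n_fC_F\Big[\frac{2464}{81}a_s^2-\frac{1024}{243}(59+81\zeta_3)\,a_s^3\ln x+\dots\Big].\end{aligned}\tag{3.8}$$

The coefficients $128/3$ and $2464/81$ agree with Eqs. (7) and (8) of the three-loop calculation by Vogt, Moch and Vermaseren [6]. The $a_s^3$ terms are four-loop predictions.

Two further checks test the coefficient functions. The first is scale independence. Since $dh(\nu)/d\ln\mu^2=-\nu h(\nu)$, Eq. (2.24) gives

$$\frac{dF^{Hq}}{d\ln\mu^2}=-\frac{2\lambda}3C_q-P_{g\gamma}C_g .$$

This cancels the inhomogeneous evolution of the resolved component at every order.

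The second check tests the finite function $I$, which pole cancellation does not constrain. Give the light quark a small mass $m_q$. Equation (2.5) then holds in four dimensions with the Bethe–Heitler weights [17]

$$f_q=\beta(b-\rho\bar z^2)+\big(K+\rho\bar z^2-\tfrac12\rho^2\bar z^2\big)L_\beta,\qquad f_s=4z\bar z\big(\beta-\tfrac12\rho L_\beta\big),$$

where $\rho=1-\beta^2=4m_q^2z/t\bar z$ and $L_\beta=\ln[(1+\beta)/(1-\beta)]$. At large $T$, the terms of $\int^T(dt/t)f_j$ free of $\ln(T/m_q^2)$ are

$$\phi_q=K\big(\tfrac12\ell^2-\zeta_2\big)+b(\ell-2)+\bar z^2,\qquad \phi_s=4z\bar z(\ell-3).$$

The massive and $\overline{\rm MS}$ results at $\mu=m_q$ thus differ by the kernel $\phi_qP_q+\phi_sP_s-I$, taken at fixed $\xi=zy$. For $\xi<1$, this must be one eighth of the coefficient of $C_FT_Fa_s^2$ in the massive operator matrix element $A_{gg,Q}$ [19]. Our kernel has second moment $\frac1{18}-\frac{173}{648}=-\frac{137}{648}$ and behaves as $-1/\xi$ at small $\xi$. The published expression gives $-\frac{137}{81}$ and $-8/\xi$, as required.

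## IV. Conclusion

We have extended the fully differential direct heavy quark contribution to $F_2^\gamma$ and $F_L^\gamma$ beyond NLO. The NNLO terms in which the target photon couples to light quarks were obtained for all $x$, $Q^2$ and $m$ as finite four-dimensional integrals with analytic counterterms. They carry the entire factorization scale dependence of the direct component at that order.

At small $x$ the leading logarithms of the whole direct component were summed to all orders. Mass factorization reduces to one universal function $Z(a)$, which also determines the photon-gluon and pure-singlet photon-quark kernels. The direct component, which vanishes as $x\to0$ through NLO, has a positive limit at NNLO. A determination of the gluon distribution of the photon at that order must include this term.

The remaining NNLO terms at finite $x$, the subleading logarithms and a numerical study are not addressed here.
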